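\documentclass[notitlepage,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bfe}{{\bf e}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{notation}{Definition-Notation}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Distance spectra of trees, and addresses for directed cycles]{A
converse to the Graham--Pollak theorem, distance spectra of trees, and
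addresses for directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham and Pollak [\textit{Bell Sys.\ Tech.\ J.}\ 1971] studied distance
matrices in order to give short addresses to the vertices of a graph, and
found that all trees of a given order share one distance determinant.
Their formula has been generalized widely, from Graham--Hoffman--Hosoya
[\textit{J.\ Graph Th.}\ 1977] to Choudhury--Khare. We return to two
questions from the beginnings of the subject: what the distance spectrum
says about a tree, and how long addresses must be in a directed graph.

First, we prove a converse to the Graham--Pollak theorem. If the distance
matrix of a connected graph on $n$ vertices has one positive eigenvalue,
then its determinant is at most $(n-1)2^{n-2}$ in absolute value, with
equality only for trees. Hence a graph that is distance cospectral with a
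tree is itself a tree. Through the Choudhury--Khare invariant $\kappa$,
this extends to $q$-distance matrices for all $q \geq 1$.

Second, for large $n$, at least $1.13^n$ trees on $n$ vertices are
determined by their distance spectrum among all connected graphs. By
contrast, McKay [\textit{Ars Combin.}\ 1977] showed that almost no tree
is so determined. To our knowledge, the largest earlier family of such
graphs, trees or not, has size $e^{\Theta(\sqrt n)}$.

Finally, we solve the addressing problem of Chung--Graham--Winkler
[\textit{Graphs Combin.}\ 1985] for the directed $n$-cycle up to a
constant factor: the optimal length is $\Theta(n^{3/2})$.
\end{abstract}

\maketitle
\tableofcontents

\begin{notation}
Graphs are finite, simple and connected, with $n \geq 2$ vertices;
directed graphs are strongly connected. We write $d(u,v)$ for the length
of a shortest path from $u$ to $v$, and $D_G := (d(u,v))_{u,v}$. For real
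$q$, put $[r]_q := 1 + q + \cdots + q^{r-1}$. The \emph{$q$-distance} and
\emph{multiplicative distance} matrices are
\[
D_q(G) := ([d(u,v)]_q)_{u,v}, \qquad
D^*_G := (q^{d(u,v)})_{u,v} = J + (q-1) D_q(G),
\]
so that $D_1(G) = D_G$. Here $\bfe$ is the all-ones vector and $J := \bfe
\bfe^T$, while $\bfe_v$ denotes a standard basis vector. For a square
matrix $A$, let
\[
\cof(A) := \bfe^T \adj(A) \bfe, \qquad
\kappa(A) := (q-1) \det(A) + \cof(A).
\]
We use the following standard identities freely.
\end{notation}

\begin{lemma}\label{Lbasic}
For every $k \times k$ matrix $A$ and scalar $x$,
\[
\det(A + xJ) = \det(A) + x \cof(A), \qquad
\det \begin{pmatrix} A & \bfe \\ \bfe^T & x \end{pmatrix}
= x \det(A) - \cof(A).
\]
In particular, $\det(J + (q-1)A) = (q-1)^{k-1} \kappa(A)$.
\end{lemma}

\section{Two questions behind the distance determinant}\label{S1}

The study of distance matrices begins with the theorem of Graham and
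Pollak~\cite{GP} that $\det(D_T) = (-1)^{n-1} (n-1) 2^{n-2}$ for every
tree $T$ on $n$ vertices. Graham, Hoffman and Hosoya~\cite{GHH} explained
this by expressing $\det(D_G)$ and $\cof(D_G)$ through the strong blocks
of $G$. Bapat--Lal--Pati~\cite{BLP} and Yan--Yeh~\cite{YY} found the
$q$-analogue
\begin{equation}\label{EGP}
\det D_q(T) = (-1)^{n-1} (n-1) (1+q)^{n-2}.
\end{equation}
Choudhury and Khare~\cite{CK} unified these and many other formulas. Their
identities involve a third invariant $\kappa$, which for $D_q(G)$ is the
quantity defined above.

These results compute invariants from the structure of a graph. Our first
question goes in the opposite direction: how much of the structure can be
recovered from the invariants? Whether a tree is determined by the
characteristic polynomial of $D_T$ was already at issue in the work of
Edelberg--Garey--Graham~\cite{EGG} and Graham--Lov\'asz~\cite{GL}. Our
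second question is the one for which the determinant was first computed,
namely the length of addresses. We study it in the directed setting
of~\cite{CK,GHH}.

\begin{definition}\label{Dmain}\hfill
\begin{enumerate}
\item Two graphs are \textit{distance cospectral} if their distance
matrices have the same characteristic polynomial. A graph is
\textit{determined by its distance spectrum} if every graph that is
distance cospectral with it is isomorphic to it.

\item (From~\cite{CGW}.) An \textit{addressing of length $N$} of a
directed graph $G$ assigns a word in $\{0,1,*\}^N$ to each vertex, so that
$d(u,v)$ is the number of positions in which $u$ has $0$ and $v$ has $1$.
The least such length is denoted by $N(G)$.
\end{enumerate}
\end{definition}

\begin{remark}[Earlier work]\label{Rearlier}
We describe the state of the art on these questions, as far as we know it.
\begin{enumerate}
\item The adjacency spectrum decides whether a connected graph is a tree,
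because it determines the number of edges. The distance spectrum does not
determine the number of edges, as Heysse~\cite{Heysse} showed. It seems to
have remained open whether a tree can be distance cospectral with a
non-tree; see~\cite{HR} for a survey of the properties that cospectrality
preserves. We show that this cannot happen.

\item McKay~\cite{McKay} proved that the proportion of trees determined by
their distance spectrum tends to $0$. Positive results have concerned
particular families. The largest that we know of consists of the complete
multipartite graphs~\cite{JZ}, and has $e^{\Theta(\sqrt n)}$ members on
$n$ vertices. For the adjacency spectrum, the step from $e^{c \sqrt n}$ to
$e^{cn}$ graphs was taken by Koval and Kwan~\cite{KK}. We take this step
for the distance spectrum, using trees alone. Among trees, exponential
growth is the most that is possible.

\item In the undirected addressing problem of~\cite{GP}, one counts the
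positions in which the two symbols are $0$ and $1$ in either order.
Winkler~\cite{Winkler} proved that length $n-1$ then always suffices.
Chung, Graham and Winkler~\cite{CGW} showed that no linear bound holds for
directed graphs. For the directed cycle $\vec{C}_n$ they obtained
\begin{equation}\label{ECGW}
c\, n^{3/2} \leq N(\vec{C}_n) \leq c' n^{5/3} (\log n)^{1/3},
\end{equation}
leaving the exponent open. We show that the lower bound has the correct
order.
\end{enumerate}
\end{remark}

\begin{remark}[Methods]
Our first theorem treats the distance matrix as a Lorentzian Gram matrix.
The second follows the plan of Koval--Kwan~\cite{KK}: first use the
spectrum to force a shape, then read off the positions of pendant edges
from a congruence. Our first theorem and the Graham--Lov\'asz inverse
formula make this plan available for distance matrices. The third theorem
uses the classical affine construction of orthogonal arrays.
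\end{remark}

\noindent \textbf{Organization.}
Each remaining section proves one theorem. Section~\ref{S2} characterizes
trees by an extremal property of the determinant~\eqref{EGP}.
Section~\ref{S3} uses this to construct exponentially many trees that are
determined by their distance spectra. Section~\ref{S4}, which can be read
independently, closes the gap in~\eqref{ECGW}.

\section{Theorem~\ref{Tconverse}: The converse to the Graham--Pollak
theorem}\label{S2}

Order the vertices of a tree so that every initial segment spans a
subtree. For $q \geq 1$, \eqref{EGP} shows that the leading principal
minors of $D_q(T)$ of sizes $2, \dots, n$ alternate in sign. Hence
$D_q(T)$ has exactly one positive eigenvalue. Many other graphs have this
property for $q=1$, such as cycles, hypercubes and Johnson graphs. Among
all of them, the determinant singles out the trees.

\begin{utheorem}\label{Tconverse}
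Let $q \geq 1$, and let $G$ be a graph on $n$ vertices such that $D_q(G)$
has exactly one positive eigenvalue. Then
\[
|\det D_q(G)| \leq (n-1)(1+q)^{n-2},
\]
with equality if and only if $G$ is a tree.
\end{utheorem}

Before the proof we fix some notation. Number the vertices $1, \dots, n$
in order of nondecreasing distance from the vertex $1$. Each $j \geq 2$
has a neighbor $u(j) < j$ with $d(1,j) = d(1,u(j)) + 1$. Put ${\bf b}_j :=
\bfe_j - q \bfe_{u(j)}$. Then $\bfe_1, {\bf b}_2, \dots, {\bf b}_n$ is
obtained from the standard basis by a unitriangular change, and
\begin{equation}\label{Ebasis}
\bfe_1^T D^*_G \bfe_1 = 1, \qquad \bfe_1^T D^*_G {\bf b}_j = 0, \qquad
{\bf b}_j^T D^*_G {\bf b}_j = 1 - q^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tconverse}]
Trees give equality by~\eqref{EGP}. For the other assertions we may assume
that $D_q(G)$ is invertible. The form $\langle {\bf x}, {\bf y} \rangle :=
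{\bf x}^T D_q(G) {\bf y}$ then has signature $(1,n-1)$. Thus any subspace
containing a vector with $\langle {\bf x}, {\bf x} \rangle > 0$ is
nondegenerate, and its orthogonal complement is negative definite. This
applies to the span of any two or more of the $\bfe_v$.

Let $D_k$ be the leading $k \times k$ submatrix of $D_q(G)$, and put
\[
\Delta_k := (-1)^{k-1} \det(D_k), \qquad K_k := (-1)^{k-1} \kappa(D_k).
\]
For $k \geq 2$ the matrix $D_k$ has signature $(1,k-1)$, so $\Delta_k >
0$.\medskip

\noindent \textbf{Step 1:}
We claim that $K_k \leq (1+q)^{k-1}$ for $k \geq 2$.

If $q > 1$, let $\Gamma := -(q-1)^{-1} ({\bf b}_i^T D^*_G {\bf
b}_j)_{i,j=2}^k$. By~\eqref{Ebasis} and Lemma~\ref{Lbasic}, $\Gamma$ has
diagonal entries $1+q$ and determinant $K_k$. The matrix $J + (q-1) D_k$
has at most two positive eigenvalues, and is congruent to $(1) \oplus
(1-q) \Gamma$. Hence $\Gamma$ has at most one negative eigenvalue.

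If $q = 1$, let $\Gamma := -(\langle {\bf b}_i, {\bf b}_j
\rangle)_{i,j=2}^k$. This has diagonal entries $2$ and at most one
negative eigenvalue. In the basis $\bfe_1, {\bf b}_2, \dots, {\bf b}_k$,
the only nonzero entry of the form $J$ is a $1$ in position $(1,1)$.
Taking the coefficient of $x$ in $\det(D_k + xJ)$ therefore gives $\det
\Gamma = K_k$.

In both cases, either $K_k \leq 0$, or $\Gamma$ is positive definite and
Hadamard's inequality gives the claim.\medskip

\noindent \textbf{Step 2:}
Let $2 \leq k < n$, and put $v := k+1$ and $u := u(v)$. We always have
$d(v,w) \leq d(u,w) + 1$, so there are two cases.
\begin{enumerate}
\item Suppose $d(v,w) = d(u,w) + 1$ for all $w \leq k$. Then $\langle {\bf
b}_v, \bfe_w \rangle = 1$ for all such $w$, and $\langle {\bf b}_v, {\bf
b}_v \rangle = -2q$. Lemma~\ref{Lbasic} gives
\[
\det(D_{k+1}) = -2q \det(D_k) - \cof(D_k)
= -(1+q) \det(D_k) - \kappa(D_k).
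\]
(This is the identity of~\cite{CK,GHH} for a pendant edge.) By Step 1,
\begin{equation}\label{Estep}
\Delta_{k+1} \leq (1+q) \Delta_k + (1+q)^{k-1}.
\end{equation}

\item Suppose $d(v,w) \leq d(u,w)$ for some $w \leq k$. Then $w \neq u$.
Let $U$ be the span of $\bfe_1, \dots, \bfe_k$, and $P$ the span of
$\bfe_u, \bfe_w$. Let ${\bf y}$ and ${\bf y}'$ be the orthogonal
projections of $\bfe_v$ onto $U^\perp$ and $P^\perp$ respectively. The
vector ${\bf y}' - {\bf y}$ lies in $U \cap P^\perp$, so it is orthogonal
to ${\bf y}$ and has nonpositive square. Hence
\[
\frac{\Delta_{k+1}}{\Delta_k} = - \langle {\bf y}, {\bf y} \rangle
\leq - \langle {\bf y}', {\bf y}' \rangle
= \frac{2 \langle \bfe_v, \bfe_u \rangle \langle \bfe_v, \bfe_w
\rangle}{\langle \bfe_u, \bfe_w \rangle}
= \frac{2 [d(v,w)]_q}{[d(u,w)]_q} \leq 2 \leq 1+q.
\]
So in this case~\eqref{Estep} holds strictly.
\end{enumerate}

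\noindent \textbf{Step 3:}
Since $\Delta_2 = 1$, induction using~\eqref{Estep} gives $\Delta_n \leq
(n-1)(1+q)^{n-2}$. Equality forces case~(1) for every $k$. Then each
vertex $v \geq 2$ has $u(v)$ as its only earlier neighbor. So $G$ has
$n-1$ edges, and is a tree.
\end{proof}

\subsection{Application: The spectrum recognizes trees}

\begin{cor}\label{Ctree}
A graph that is distance cospectral with a tree is a tree. The same holds
for the spectrum of $D_q(G)$, for each fixed $q \geq 1$.
\end{cor}

\begin{proof}
The spectrum determines $n$, the determinant, and the number of positive
eigenvalues. Now apply Theorem~\ref{Tconverse}.
\end{proof}

\section{Theorem~\ref{Tmany}: Exponentially many trees are determined by
their distance spectra}\label{S3}

By Corollary~\ref{Ctree}, a tree now has to be distinguished only from
other trees. We do this for the following caterpillars.

\begin{definition}
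Let $p \geq 6$. A set $X \subseteq \{2, \dots, p-1\}$ is
\textit{admissible} if it contains $2$ and $p-1$, and any two of its
elements differ by at least $3$. It is \textit{symmetric} if it is
invariant under $i \mapsto p+1-i$. The tree $T(p,X)$ is obtained from the
path $1, 2, \dots, p$ by attaching three new leaves to each vertex in $X$.
It has $n = p + 3|X|$ vertices.
\end{definition}

\begin{utheorem}\label{Tmany}
If $X$ is admissible and symmetric and $p + 3|X| \geq 400$, then $T(p,X)$
is determined by its distance spectrum. Consequently, for all large $n$,
at least $1.13^n$ non-isomorphic trees on $n$ vertices are determined by
their distance spectra among all connected graphs.
\end{utheorem}

Given a tree $T$ on $n$ vertices, let $d_v$ denote the degree of $v$, let
$L$ be the Laplacian matrix, and let $\tau := (2 - d_v)_v$. The inverse
formula of Graham--Lov\'asz~\cite{GL} (see~\cite{CK} for its general form)
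states that
\begin{equation}\label{EGL}
M := -2 D_T^{-1} = L - \frac{\tau \tau^T}{n-1}.
\end{equation}
Thus distance cospectral trees have cospectral matrices $M$. We first show
that the spectrum determines the general shape of $T(p,X)$.

\begin{prop}\label{Pshape}
Let $X$ be admissible, with $n = p + 3|X| \geq 400$. Every graph $T'$ that
is distance cospectral with $T = T(p,X)$ is isomorphic to $T(p,X')$ for
some admissible $X'$ with $|X'| = |X|$.
\end{prop}

\begin{proof}
By Corollary~\ref{Ctree}, $T'$ is a tree. For any tree on $n$ vertices,
put $\nu := n-1$ and $a_j := \tau^T L^j \tau$. Expanding~\eqref{EGL} gives
\begin{align*}
\tr M &= 2 \nu - a_0/\nu,\\
\tr M^2 &= \textstyle\sum_v d_v^2 + 2 \nu - 2 a_1/\nu + a_0^2/\nu^2,\\
\tr M^3 &= \textstyle\sum_v (d_v^3 + 3 d_v^2) - 3 a_2/\nu
+ 3 a_0 a_1/\nu^2 - a_0^3/\nu^3.
\end{align*}
Also $\sum_v d_v^2 = a_0 + 4n - 8$. Hence $T$ and $T'$ have the same $a_0$
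and $a_1$. If they have the same degree sequence, then they also have the
same $a_2$. With $h := |X|$, we have $n \geq 6h$ and $a_0 = 2 + 12 h \leq
2n+2$.\medskip

\noindent \textbf{Step 1:}
We show that all degrees in $T'$ are at most $5$. Conjugate the Laplacian
of $T$ by the diagonal matrix of degrees. The absolute row sums become
$d_v + d_v^{-1} \sum_{u \sim v} d_u$, and these are at most $6$, $5.5$ and
$6.4$ for $d_v = 1, 2, 5$ respectively. So by~\eqref{EGL}, all eigenvalues
of $M$ are at most $6.4$, for $T$ and hence for $T'$.

Now work in $T'$. Given a vertex $v$ of degree $d$, let ${\bf x} := d
\bfe_v - \sum_{u \sim v} \bfe_u$. The edges at $v$ alone give ${\bf x}^T L
{\bf x} \geq d(d+1)^2 = (d+1) \|{\bf x}\|^2$. Therefore
\[
d + 1 \leq 6.4 + \frac{(\tau^T {\bf x})^2}{\nu \|{\bf x}\|^2}.
\]
The last term is at most $a_0/\nu < 2.1$, so all degrees are at most $7$.
Thus $|\tau_u| \leq 5$ for all $u$, and ${\bf x}$ has at most $8$ nonzero
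entries. So the last term is in fact at most $200/\nu < 0.6$, which gives
$d \leq 5$.\medskip

\noindent \textbf{Step 2:}
We determine the degree sequence. Call a vertex a \textit{hub} if its
degree is at least $3$, and for a hub put $t_v := d_v - 2 \in \{1,2,3\}$.
In this step, sums involving $t_v$ run over the hubs. Since $\bfe^T \tau =
2$, there are $\ell = 2 + \sum t_v$ leaves, and $a_0 = 2 + \sum
t_v(t_v+1)$. Next,
\[
a_1 = \sum_v d_v \tau_v^2 - 2 \sum_{\text{edges } uv} \tau_u \tau_v.
\]
The term $-2 \tau_u \tau_v$ is at most $6$ for a pendant edge, and at most
$0$ for every other edge. Hence
\[
a_1 \leq 7 \ell + \sum (t_v+2) t_v^2
= 14 + \sum t_v (t_v^2 + 2 t_v + 7) \leq 14 + \tfrac{11}{2} (a_0 - 2).
\]
The last inequality compares $10, 30, 66$ with $11, 33, 66$, for $t_v =
1,2,3$. Equality holds throughout if and only if every hub has degree $5$,
every leaf is adjacent to a hub, and no two hubs are adjacent. The tree
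$T$ has these three properties, so $T'$ has them too. The value of $a_0$
now shows that $T'$ has $h$ hubs. Thus $T$ and $T'$ have the same degree
sequence, and the same $a_2$.\medskip

\noindent \textbf{Step 3:}
We determine the arrangement of the hubs. In either tree, let $r_v$ be the
number of non-leaf neighbors of a hub $v$. Let $j_u$ be the number of hubs
adjacent to a vertex $u$ of degree $2$. Deleting the leaves and
suppressing the vertices $u$ leaves a tree on the hubs, with degrees
$r_v$. So $\sum_v r_v = \sum_u j_u = 2(h-1)$.

The vector $L \tau$ has entry $4$ at a leaf, $r_v - 20$ at a hub $v$, and
$3 j_u$ at a vertex $u$ of degree $2$. Hence
\[
a_2 = \|L \tau\|^2 = C(h) + \sum_v (r_v - 1)(r_v - 2)
+ 9 \sum_u j_u (j_u - 1),
\]
where $C(h)$ depends only on $h$. All terms in the two sums are
nonnegative, and they vanish for $T$. So they vanish for $T'$. This says
that the tree on the hubs of $T'$ is a path, and that consecutive hubs are
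at distance at least $3$. Extending this path by one leaf at each end
identifies $T'$ with $T(p',X')$, where $X'$ is admissible, $|X'| = h$, and
$p' = n - 3h = p$.
\end{proof}

It remains to locate the hubs. For an indeterminate $\mu$ and a tree $T$
on $n$ vertices, define
\begin{equation}\label{Eborder}
B_T := \begin{pmatrix} L - \mu \Id & \tau \\ \tau^T & n-1 \end{pmatrix},
\qquad \text{so that} \quad \det(B_T) = (n-1) \det(M - \mu \Id).
\end{equation}
The next lemma describes how the effect of a leaf attached to a path
depends on its position.

\begin{lemma}\label{Lpath}
Let $B$ be the matrix~\eqref{Eborder} for the path $1, \dots, p$. For $1
\leq i \leq p$, put
\[
{\bf w}_i := \begin{pmatrix} \bfe_i \\ -1 \end{pmatrix}, \qquad
k_i := {\bf w}_i^T \adj(B) {\bf w}_i \in \Z[\mu], \qquad
y_i := |p+1-2i|.
\]
Substitute $\mu = 2 - z^2 - z^{-2}$, and write $c_j := z^j + z^{-j}$. Then
$c_1^2 k_i - p\, c_{2 y_i} - 2 c_1 c_p c_{y_i}$ does not depend on $i$.
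\end{lemma}

\begin{proof}
Write $s_j := z^j - z^{-j}$ and $R := (L - \mu \Id)^{-1}$. The sequences
$\phi_i := c_{2i-1}$ and $\psi_i := c_{2p+1-2i}$ solve the recurrence
$f_{i-1} + f_{i+1} = (2 - \mu) f_i$, with $\phi_0 = \phi_1$ and $\psi_p =
\psi_{p+1}$. Their Wronskian is $\phi_{i+1} \psi_i - \phi_i \psi_{i+1} =
s_2 s_{2p}$. Therefore
\[
R_{ij} = \frac{c_{2i-1} c_{2p+1-2j}}{s_2 s_{2p}} \quad (i \leq j), \qquad
\det(L - \mu \Id) = \frac{1}{R_{1p}} = \frac{s_2 s_{2p}}{c_1^2}.
\]
Here $\tau = \bfe_1 + \bfe_p$. Using $s_2 s_{2p} = s_1 s_p c_1 c_p$ and $2
c_{p-1} = c_1 c_p - s_1 s_p$, we obtain
\[
R_{ii} = \frac{c_{2p} + c_{2 y_i}}{s_2 s_{2p}}, \qquad
(R \tau)_i = \frac{c_{y_i}}{s_1 s_p}, \qquad
S := p - 1 - \tau^T R \tau = p - \frac{c_1 c_p}{s_1 s_p}.
\]
Inverting $B$ by means of the Schur complement $S$ gives
\[
c_1^2 k_i = s_2 s_{2p} \left( S R_{ii} + (1 + (R \tau)_i)^2 \right).
\]
Since $c_{y_i}^2 = c_{2 y_i} + 2$, the terms on the right that depend on
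$i$ add up to
\[
\left( S + \frac{c_1 c_p}{s_1 s_p} \right) c_{2 y_i} + 2 c_1 c_p c_{y_i}
= p\, c_{2 y_i} + 2 c_1 c_p c_{y_i}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmany}]
By Proposition~\ref{Pshape}, a graph that is distance cospectral with
$T(p,X)$ has the form $T(p,X')$, with $|X'| = |X| = h$. We show that $X' =
X$, and then count.\medskip

\noindent \textbf{Step 1:}
Regard $B_T$ as a quadratic form in variables $x_v$, one for each vertex,
and a last variable $\sigma$. Attach a new leaf $v$ at a vertex $i$, and
put $\omega := x_i - \sigma$. The form increases by
\[
(x_v - x_i)^2 - \mu x_v^2 + 2 \sigma (x_v - x_i) + \sigma^2
= (1 - \mu) \left( x_v - \frac{\omega}{1 - \mu} \right)^2
+ \gamma \omega^2, \qquad \gamma := \frac{\mu}{\mu - 1}.
\]
Eliminating all $3h$ added leaves in this way gives
\[
(1 - \mu)^{-3h} \det(B_{T(p,X)})
= \det \Big( B + 3 \gamma \sum_{i \in X} {\bf w}_i {\bf w}_i^T \Big)
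\equiv \det(B) + 3 \gamma \sum_{i \in X} k_i \pmod{9 \Lambda},
\]
where $\Lambda := \Z[\mu, (1-\mu)^{-1}]$. By~\eqref{Eborder}, the
left-hand side is unchanged if $X$ is replaced by $X'$. The ring $\Lambda
/ 3 \Lambda$ is an integral domain containing $\mathbb{F}_3[\mu]$, and
$\gamma$ is nonzero in it. Therefore
\begin{equation}\label{Econg}
\sum_{i \in X} k_i \equiv \sum_{i \in X'} k_i \pmod{3 \Z[\mu]}.
\end{equation}

\noindent \textbf{Step 2:}
For $0 \leq y < p$, let
\[
\varepsilon_y := \# \{ i \in X : y_i = y \} - \# \{ i \in X' : y_i = y \}.
\]
Then $|\varepsilon_y| \leq 2$ and $\sum_y \varepsilon_y = 0$. So
by~\eqref{Econg} and Lemma~\ref{Lpath},
\[
\sum_y \varepsilon_y \left( p\, c_{2y} + 2 c_1 c_p c_y \right) \equiv 0
\pmod{3 \Z[z, z^{-1}]}.
\]
Suppose some $\varepsilon_y$ is nonzero, and take the largest such $y$.
Then $y > 0$, because the $\varepsilon_y$ sum to zero. As $2y < p+1+y$,
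the coefficient of $z^{p+1+y}$ on the left is $2 \varepsilon_y$. This is
not divisible by $3$, a contradiction. Hence all $\varepsilon_y$ vanish.
For every $i \in X'$, it follows that $i$ or $p+1-i$ lies in $X$. Since
$X$ is symmetric, $X' \subseteq X$, and so $X' = X$.\medskip

\noindent \textbf{Step 3:}
Choose $g_0 \in \{3,4\}$ such that $m := (n - 9 - g_0)/2$ is an integer.
Given a composition $m = (g_1 + 3) + \cdots + (g_r + 3)$ with all $g_j
\geq 3$, let $X$ be the admissible set whose consecutive differences are
$g_r, \dots, g_1, g_0, g_1, \dots, g_r$. Then $X$ is symmetric and
$T(p,X)$ has $n$ vertices. Different compositions give non-isomorphic
trees.

The number $f(m)$ of compositions of $m$ into parts of size at least $6$
satisfies $f(m) \geq 1$ for $m \geq 6$, and $f(m) = f(m-1) + f(m-6)$ for
$m \geq 12$. Since $1.28^6 < 1.28^5 + 1$, induction gives $f(m) \geq
1.28^{m-11}$ for $m \geq 6$. Finally, $m \geq (n-13)/2$ and $\sqrt{1.28} >
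1.13$.
\end{proof}

\begin{remark}
There are at most $4^n$ trees on $n$ vertices, so the number that are
determined by their distance spectrum is $2^{\Theta(n)}$. We have not
tried to optimize the base $1.13$, and we do not know its best value.
\end{remark}

\section{Theorem~\ref{Tcycle}: The addressing problem for directed
cycles}\label{S4}

We now turn to the second question of Section~\ref{S1}. The directed cycle
$\vec{C}_n$ has vertices $0, \dots, n-1$, and its distance matrix $D$ has
entries $D(a,b) = (b-a) \bmod n$.

\begin{utheorem}\label{Tcycle}
For all $n \geq 2$,
\[
\tfrac{1}{2} (n-1) \sqrt{n} \leq N(\vec{C}_n) \leq 32\, n^{3/2}.
\]
\end{utheorem}

The upper bound is the new assertion. The order of the lower bound is due
to Chung--Graham--Winkler~\cite{CGW}; we include a short proof for
completeness.

By a \textit{rectangle} we mean the indicator matrix of a product $A
\times B$ of vertex sets. One position of an addressing is the same thing
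as a rectangle with $A \cap B = \emptyset$: write $0$ on $A$, $1$ on $B$,
and $*$ elsewhere. Since $D_G$ has zero diagonal, $N(G)$ is the least
number of rectangles, with repetition allowed, whose sum is $D_G$. We will
use the following observation.

\begin{lemma}\label{Lrows}
A matrix with integer entries in $[0,E]$ and at most $r$ distinct rows is
a sum of at most $rE$ rectangles.
\end{lemma}

\begin{proof}
For each class $A$ of equal rows and each integer $1 \leq s \leq E$, take
the product of $A$ with the set of columns in which these rows are at
least $s$.
\end{proof}

By this lemma it is enough to approximate $D$ from below, with an error
that is within $O(\sqrt n)$ of a matrix having $O(\sqrt n)$ distinct rows.
The difficulty is the jump of $D$ from $0$ to $n-1$ beside the diagonal.
We let each rectangle cover many separate pieces of this jump. This also
covers unwanted pairs, joining one piece to another. An orthogonal array
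spreads those pairs evenly, so that the larger distances can absorb them.

\begin{proof}[Proof of Theorem~\ref{Tcycle}]
Steps 1--4 prove the upper bound, and Step 5 the lower bound.\medskip

\noindent \textbf{Step 1:}
Choose $k = 2^t$ with $\sqrt n \leq k < 2 \sqrt n$, and let $m := \lfloor
n/k \rfloor \geq 1$. Split $0, \dots, n-1$ into $k$ intervals, called
\textit{cells}, each of size $\lfloor n/k \rfloor$ or $\lceil n/k \rceil
\leq k$. The \textit{offset} of a vertex is its position in its cell,
counted from $0$.

For $1 \leq j \leq t$, split $\{0, \dots, k-1\}$ into intervals of length
$2^j$. For each cell and each such interval, the corresponding
\textit{$j$-tile} is the pair $(A,B)$ in which $A$ consists of the
vertices of the cell with offset in the upper half of the interval, and
$B$ of those with offset in the lower half. We keep tiles with empty
sides, so that each cell has $k/2^j$ of them. Call a vertex
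\textit{$j$-high} if it lies in the first side of a $j$-tile, and
\textit{$j$-low} if it lies in the second. Each vertex belongs to exactly
one $j$-tile.

A pair $(a,b)$ lies in $A \times B$ for some tile if and only if $a$ and
$b$ share a cell and $b < a$. This tile is then unique, as one sees from
the highest binary digit in which the two offsets differ.\medskip

\noindent \textbf{Step 2:}
Fix $j$, and put $g_j := 2^{\lceil j/2 \rceil}$ and $f_j := 2^{\lfloor j/2
\rfloor}$. Group the cells into \textit{$j$-segments} of $g_j$ consecutive
cells. Each segment contains $g_j k/2^j = k/f_j$ of the $j$-tiles. Color
the segments cyclically with four colors. Their number is a power of two,
so distinct segments of the same color are separated by at least $3 g_j$
cells, in both directions around the cycle.

Let $F$ be the field with $k$ elements. Let $\lambda : F \to W$ be an
$\mathbb{F}_2$-linear surjection onto a space with $k/f_j$ elements. Label
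the segments by distinct elements $\xi \in F$, and label the $j$-tiles in
each segment bijectively by $W$. Given a color and a pair $(\alpha, \beta)
\in F \times W$, select from each segment $\xi$ of that color the tile
$(A_\xi, B_\xi)$ with label $\lambda(\alpha \xi) + \beta$. Take $m-1$
copies of the rectangle
\[
\Big( \bigcup_\xi A_\xi \Big) \times \Big( \bigcup_\xi B_\xi \Big).
\]
This uses at most $4 (m-1) k^2/f_j \leq 4nk/f_j$ rectangles.

A given tile is selected by exactly $k$ pairs $(\alpha, \beta)$. Two given
tiles, in distinct segments $\xi, \xi'$ of the same color, are selected
together by exactly $f_j$ pairs. Indeed, their labels prescribe
$\lambda(\alpha(\xi - \xi'))$, which leaves $f_j$ values of $\alpha$, and
each of these determines $\beta$. Hence the sum of the above rectangles
has $(a,b)$ entry
\[
\begin{cases}
(m-1) k, & \text{if } (a,b) \in A \times B \text{ for a $j$-tile } (A,B),\\
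(m-1) f_j, & \text{if $a$ is $j$-high, $b$ is $j$-low, and they lie in
distinct segments of one color},\\
0, & \text{otherwise}.
\end{cases}
\]

\noindent \textbf{Step 3:}
We next remove the dependence on being high or low. For each $j$-segment
$\Sigma$, let $\Sigma'$ be the union of the other segments of its color.
Use the superscripts $+$ and $-$ for the $j$-high and $j$-low parts of a
set. Add $(m-1) f_j$ copies of each of
\[
\Sigma^- \times \Sigma' \qquad \text{and} \qquad
\Sigma^+ \times (\Sigma')^+.
\]
This uses $2 (k/g_j) (m-1) f_j \leq 2n$ rectangles. Together with Step 2,
it covers every pair in distinct $j$-segments of one color exactly $(m-1)
f_j$ times.

Let $Y$ be the sum of all rectangles from Steps 2 and 3, over $1 \leq j
\leq t$. Since $\sum_{j \geq 1} 1/f_j = 3$ and $2t \leq k$, the number of
summands is at most $12nk + 2nt \leq 13nk$.\medskip

\noindent \textbf{Step 4:}
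We examine $D - Y$. Suppose first that $a$ and $b$ lie in the same cell.
If $b \geq a$, then $Y(a,b) = 0$ and $D(a,b) < k$. If $b < a$, then
\[
n - 2k < Y(a,b) = (m-1) k \leq n-k < D(a,b) < n.
\]
In both cases $0 \leq (D-Y)(a,b) < 2k$.

Now let $a$ and $b$ range over two fixed distinct cells. Let $\delta$ be
the number of cells strictly between them, in the direction from $a$ to
$b$. Then $D(a,b) \geq m \delta$, and $D(a,b)$ varies by less than $2k$.
By Step 3, $Y(a,b)$ is constant, and a level $j$ contributes to it only if
$3 g_j \leq \delta$. For every $s \geq 1$,
\[
\sum_{j : g_j \leq 2^s} f_j \leq \sum_{j=1}^{2s} 2^{\lfloor j/2 \rfloor}
= 3 \cdot 2^s - 3.
\]
Taking for $2^s$ the largest $g_j$ that contributes, if there is one, we
obtain $Y(a,b) \leq (m-1) \delta \leq D(a,b)$.

Thus $D - Y = Y_1 + Y_2$ for integer matrices $Y_1, Y_2$, where $Y_1$ is
constant on each pair of cells with entries in $[0,n]$, and $Y_2$ has
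entries in $[0,2k]$. By Lemma~\ref{Lrows}, these are sums of at most $kn$
and $2kn$ rectangles respectively. Altogether, $N(\vec{C}_n) \leq 16nk
\leq 32 n^{3/2}$.\medskip

\noindent \textbf{Step 5:}
For the lower bound, let $D$ be the sum of rectangles $A_i \times B_i$
with $1 \leq i \leq N$. Put $Z_i := \{ a \in A_i : a-1 \in B_i \}$, with
arithmetic modulo $n$. Then $\sum_i |Z_i| = \sum_a D(a,a-1) = n(n-1)$.

For $a \in Z_i$, let $g(i,a)$ be the least $g \geq 1$ with $a + g \in
Z_i$. For each $i$, these numbers add up to at most $n$. If $g(i,a) = g$,
then $(a, a+g-1) \in A_i \times B_i$. Since $D(a,a+g-1) = g-1$, at most
$n(g-1)$ pairs $(i,a)$ have $g(i,a) = g$. So at most $n(n-1)/2$ pairs have
$g(i,a) \leq \sqrt n$. The remaining pairs give $Nn \geq \frac{1}{2}
n(n-1) \sqrt n$.
\end{proof}

\subsection{Application: Graphs built from directed cycles}

As with the determinant, one can pass from the strong blocks to the whole
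graph.

\begin{cor}
Let $\ell \geq 2$, and let $G$ be a directed graph on $n$ vertices.
Suppose that each strong block of $G$ is either a directed cycle of length
at most $\ell$, or has all its edges bidirected. Then $N(G) \leq 64 (n-1)
\sqrt{\ell}$.
\end{cor}

\begin{proof}
Let $G_e$ be a strong block, with $p_e \geq 2$ vertices. For a vertex $v$,
let $\pi_e(v)$ be the vertex at which paths from $v$ first meet $G_e$.
Then $d(u,v) = \sum_e d(\pi_e(u), \pi_e(v))$. Concatenating the addresses
of the vertices $\pi_e(v)$ therefore gives $N(G) \leq \sum_e N(G_e)$.

For a directed cycle, $N(G_e) \leq 32 p_e^{3/2} \leq 64 (p_e - 1)
\sqrt{\ell}$ by Theorem~\ref{Tcycle}. For a bidirected block, Winkler's
theorem (see Remark~\ref{Rearlier}(3)) gives $N(G_e) \leq 2(p_e - 1)$,
because each position of an undirected addressing yields two rectangles.
Finally, $\sum_e (p_e - 1) = n-1$.
\end{proof}

\begin{thebibliography}{99}

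\bibitem{BLP}
R.B.~Bapat, A.K.~Lal, and S.~Pati.
A $q$-analogue of the distance matrix of a tree.
\textit{Linear Algebra Appl.}, 416:799--814, 2006.

\bibitem{CK}
P.N.~Choudhury and A.~Khare.
The additive-multiplicative distance matrix of a graph, and a novel third
invariant. Preprint, arXiv, September 2023.

\bibitem{CGW}
F.R.K.~Chung, R.L.~Graham, and P.M.~Winkler.
On the addressing problem for directed graphs.
\textit{Graphs Combin.}, 1:41--50, 1985.

\bibitem{EGG}
M.~Edelberg, M.R.~Garey, and R.L.~Graham.
On the distance matrix of a tree.
\textit{Discrete Math.}, 14:23--39, 1976.

\bibitem{GHH}
R.L.~Graham, A.J.~Hoffman, and H.~Hosoya.
On the distance matrix of a directed graph.
\textit{J.\ Graph Theory}, 1:85--88, 1977.

\bibitem{GL}
R.L.~Graham and L.~Lov\'asz.
Distance matrix polynomials of trees.
\textit{Adv.\ Math.}, 29:60--88, 1978.

\bibitem{GP}
R.L.~Graham and H.O.~Pollak.
On the addressing problem for loop switching.
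\textit{Bell System Tech.\ J.}, 50:2495--2519, 1971.

\bibitem{Heysse}
K.~Heysse.
A construction of distance cospectral graphs.
\textit{Linear Algebra Appl.}, 535:195--212, 2017.

\bibitem{HR}
L.~Hogben and C.~Reinhart.
Spectra of variants of distance matrices of graphs and digraphs: a survey.
arXiv:2103.00647, 2021.

\bibitem{JZ}
Y.-L.~Jin and X.-D.~Zhang.
Complete multipartite graphs are determined by their distance spectra.
\textit{Linear Algebra Appl.}, 448:285--291, 2014.

\bibitem{KK}
I.~Koval and M.~Kwan.
Exponentially many graphs are determined by their spectrum.
\textit{Q.\ J.\ Math.}, 75:869--899, 2024.

\bibitem{McKay}
B.D.~McKay.
On the spectral characterisation of trees.
\textit{Ars Combin.}, 3:219--232, 1977.

\bibitem{Winkler}
P.M.~Winkler.
Proof of the squashed cube conjecture.
\textit{Combinatorica}, 3:135--139, 1983.

\bibitem{YY}
W.~Yan and Y.-N.~Yeh.
The determinants of $q$-distance matrices of trees and two quantities
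relating to permutations.
\textit{Adv.\ in Appl.\ Math.}, 39:311--321, 2007.

\end{thebibliography}

\end{document}
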